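\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Singularities of the density of states on trees]{On the
singularities of the density of states of periodic Jacobi matrices on
trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of states of a periodic Jacobi matrix on a tree is piecewise
algebraic. It vanishes like a square root at the two ends of the
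spectrum, but algebraicity does not determine its behavior at the inner
band edges or inside the bands. We determine this behavior for all
coefficients, at every energy outside a finite set given by an explicit
combinatorial condition. Only two singularities are possible: a square
root edge and a cube root cusp. Cusps exist, but they are absent for
almost all coefficients. At the excluded energies infinitely many other
exponents occur, yet even there the density never vanishes faster than
a square root.
\end{abstract}

\maketitle

\section{Introduction}

A periodic Jacobi matrix on a tree is the lift of a Jacobi matrix from
a finite graph to its universal cover. Such operators describe random
walks on free groups and the limiting spectra of large random coverings
\cite{BC}. Their systematic theory, with many open problems, is laid
out by Avni, Breuer and Simon \cite{ABS}. Two basic facts are that the
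spectrum has finitely many components \cite{Sun} and that the Green's
functions are algebraic \cite{ABS}. The density of states therefore
consists of finitely many atoms and a density with finitely many power
law singularities.

The atoms are completely understood. Aomoto \cite{Aom} found a formula
for their masses, and Banks, Garza-Vargas and Mukherjee \cite{BGM}
turned it into a criterion that can be checked on the finite graph.
Less is known about the singularities. At the two extreme points of the
spectrum positivity is available, and the square root law goes back to
the local limit theorems of Lalley \cite{Lal} and of Nagnibeda and
Woess \cite{NW}. What happens at the edges of a gap? Can the density
vanish inside a band, and to what order? To our knowledge these
questions have been answered only in special cases.

There is a natural guess. For the quadratic vector equation of random
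matrix theory, Ajanki, Erd\H{o}s and Kr\"uger \cite{AEK} proved that
square root edges and cube root cusps are the only singularities. See
\cite{AltEK} for the matrix equation and \cite{Mor} for free additive
convolutions. The results of \cite{AEK,AltEK} assume a mean field
condition and concern bounded solutions. The equations on a tree are
sparse and not symmetric, and their solutions may have poles.

We show that the guess is correct on trees, except at the energies
which satisfy the criterion of \cite{BGM} with its strict inequality
replaced by a weak one. The proof cuts the tree along the edges lying
over one directed edge of the graph, and leaves the boundary condition
at the cut free. This reduces the problem to one scalar equation. A
zero of order four or more in this equation would give the tree two
different systems of Green's functions.

Sections \ref{sec:operators} and \ref{sec:cut} fix the notation. The
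results are stated in Section~\ref{sec:results}, and the main one is
proved in Sections \ref{sec:real} and \ref{sec:proof}.
Section~\ref{sec:other} treats generic coefficients and the excluded
energies, and gives examples. The standard facts we use are collected
in the appendix.

\subsection{Periodic Jacobi matrices on trees}
\label{sec:operators}

Let $\Gamma=(\cV,\cE)$ be a finite connected graph, in which loops and
parallel edges are allowed. Throughout the paper every vertex has
degree at least two, and
\[
  \beta=|\cE|-|\cV|+1\ge2 .
\]
The second condition excludes only the classical operators on
$\mathbb{Z}$. Each edge, including a loop, gives two directed edges $e$
and $\bar e$. The set of directed edges is $\cD$, and $e\in\cD$ goes
from $o(e)$ to $t(e)$. We say that $f$ \emph{follows} $e$, and write
$f\succ e$, if $o(f)=t(e)$ and $f\ne\bar e$.

Fix coefficients $a_e=a_{\bar e}>0$ and $b_v\in\R$, and lift them to
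the universal covering tree $\cT$. The periodic Jacobi matrix is the
operator
\[
  (H\psi)(x)=b_x\psi(x)+\sum_{o(e)=x}a_e\,\psi(t(e))
\]
on $\ell^2(\cT)$. For $v\in\cV$, let $\mu_v$ be the spectral measure of
$H$ at a lift of $v$, and let $\rho_v$ be the density of its absolutely
continuous part. The \emph{density of states} is
$\nu=|\cV|^{-1}\sum_v\mu_v$. Its support is the spectrum $\sigma(H)$.

\subsection{The cut equations}
\label{sec:cut}

For $z$ in the upper half-plane $\Cp$, put
$G_v(z)=\int(s-z)^{-1}d\mu_v(s)$. Cut $\cT$ at a lift of $e$ and keep
the half that contains its terminal vertex. We denote by $m_e(z)$ the
Green's function of this half at that vertex. Both $G_v$ and $m_e$ map
$\Cp$ to itself. The Schur complement formula gives the \emph{cut
equations}
\begin{equation}\label{eq:cut}
  \frac1{m_e}=b_{t(e)}-z-\sum_{f\succ e}a_f^2m_f,\qquad e\in\cD,
\end{equation}
together with
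\begin{equation}\label{eq:G}
  \frac1{G_v}=b_v-z-\sum_{o(f)=v}a_f^2m_f,\qquad
  \frac1{G_{t(e)}}=\frac1{m_e}-a_e^2m_{\bar e}.
\end{equation}
For an edge $e$ from $u$ to $v$, set $\omega_e=-a_e^2m_eG_u$. By
\eqref{eq:G},
\begin{equation}\label{eq:omega}
  1-\omega_e=\frac{G_v}{m_e}=\frac{G_u}{m_{\bar e}}
  =\frac1{1-a_e^2m_em_{\bar e}},\qquad
  \sum_{o(f)=v}\omega_f=1-(b_v-z)G_v .
\end{equation}
In particular, $\omega_e=\omega_{\bar e}$ and
$\omega_e(\omega_e-1)=a_e^2G_uG_v$.

By Theorem~\ref{thm:algebraic}, all these functions have Puiseux
expansions at every $E\in\R$. We write $m_e(E)$ and $G_v(E)$ for their
limits, which may be infinite. Asymptotic relations such as $\asymp$
and $\lesssim$ refer to $z=E+i\eta$ with $\eta\downarrow0$, unless
another variable is indicated.

\section{The main results}
\label{sec:results}

For $Z\subset\cV$, let $\Gamma-Z$ be the graph obtained by deleting the
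vertices of $Z$ and the edges at them. If a component $C$ of $\Gamma-Z$
is a tree, and thus has no loops or parallel edges, we denote by $H_C$
the finite Jacobi matrix on $C$. Let $n_E(Z)$ be the number of tree
components $C$ with $E\in\sigma(H_C)$. Note that $n_E(\emptyset)=0$.

\begin{definition}
An energy $E\in\R$ is \emph{exceptional} if $n_E(Z)\ge|Z|$ for some
nonempty $Z\subset\cV$.
\end{definition}

\begin{remark}
There are finitely many exceptional energies, since each is an
eigenvalue of an induced subtree of $\Gamma$. For comparison, the
criterion of \cite{BGM} says that $E$ is an eigenvalue of $H$ if and
only if $n_E(Z)>|Z|$ for some $Z$.
\end{remark}

\begin{theorem}\label{thm:main}
Suppose that $E\in\sigma(H)$ is not exceptional. Then the measures
$\mu_v$ are absolutely continuous near $E$, and one of the following
holds for all $v\in\cV$ simultaneously, with constants $C_v>0$.
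\begin{enumerate}
\item \emph{(Bulk.)} The density $\rho_v$ is real analytic and positive
near $E$.
\item \emph{(Edge.)} For one choice of sign and small $s>0$,
\[
  \rho_v(E\pm s)=C_vs^{1/2}+O(s^{3/2}),\qquad \rho_v(E\mp s)=0 .
\]
\item \emph{(Cusp.)} As $s\to0$ from either side,
\[
  \rho_v(E+s)=C_v|s|^{1/3}+O(|s|^{2/3}).
\]
\end{enumerate}
\end{theorem}

An example with a cusp is given in Section~\ref{sec:examples}. The next
theorem shows that it requires tuning.

\begin{theorem}\label{thm:generic}
For Lebesgue almost all coefficients $(a,b)$, the third case of
Theorem~\ref{thm:main} does not occur.

Suppose also that none of the graphs $\Gamma-\{v\}$ has a tree
component. Then for almost all $(a,b)$ there are no exceptional
energies. The spectrum is then a finite union of disjoint intervals,
and $\nu$ has a density which is positive and analytic inside each
interval and vanishes like a square root at both of its ends.
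\end{theorem}

The exceptional energies cannot be admitted in Theorem~\ref{thm:main}.
In Section~\ref{sec:examples} we find, for every $L\ge1$, a band edge
$E$ with
$\nu([E-\varepsilon,E+\varepsilon])\asymp\varepsilon^{1/(L+1)}$. One
bound, however, holds without exceptions.

\begin{theorem}\label{thm:lower}
For all coefficients and every $E\in\sigma(H)$ there is $c>0$ such that
\[
  \nu([E-\varepsilon,E+\varepsilon])\ge c\,\varepsilon^{3/2},
  \qquad 0<\varepsilon<1 .
\]
\end{theorem}

\section{The cut equations at a real energy}
\label{sec:real}

The cut equations can degenerate at $z=E$ in three ways. A Green's
function may be infinite, the system may decouple, or a solution in
$\Cp^{\cD}$ may have a singular linearization. We show that each of
these makes $E$ exceptional.

\subsection{The Green's functions are finite}

The first lemma extends the counting behind Aomoto's formula \cite{Aom}
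(see also \cite{BBGSS}) from poles to singularities of fractional
order.

\begin{lemma}\label{lem:finite}
If $G_v(E)=\infty$ for some $v$, then $E$ is exceptional.
\end{lemma}

\begin{proof}
Put $R=\max_v|G_v|$, so that $R\to\infty$. Let $S$ be the set of
vertices with $|G_v|\asymp R$, and let $Z$ be the set of their
neighbors outside $S$.

Let $e$ go from $u$ to $v\in S$. In
$-1/G_v=-1/m_e+a_e^2m_{\bar e}$, both terms on the right have positive
imaginary parts, which are therefore $O(1/R)$. By
Lemma~\ref{lem:pick} there is a real $c$ with
\begin{equation}\label{eq:c}
  1/m_e=c+O(1/R),\qquad a_e^2m_{\bar e}=c+O(1/R).
\end{equation}
If $c\ne0$, then $|G_u/G_v|=|m_{\bar e}/m_e|\asymp1$ and $u\in S$. If
$c=0$, then $|1/G_u|\gtrsim|m_e|\gtrsim R$ and $u\in Z$.

Let $\Omega$ be the sum of $\omega_e$ over the edges from $Z$ to $S$.
We compute its limit in two ways. At $u\in Z$ we have $G_u\to0$, so
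$\sum_{o(f)=u}\omega_f\to1$ by \eqref{eq:omega}. Suppose that $f$ leaves
$u$, that $t(f)\notin S$ and that $\omega_f\not\to0$. Then
$|m_f|\gtrsim|1/G_u|\gtrsim R$. Some edge from $u$ to $S$ follows
$\bar f$, so $|m_{\bar f}|\lesssim1/R$. Now \eqref{eq:G} gives
$|G_{t(f)}|\gtrsim R$, a contradiction. Hence $\Omega\to|Z|$.

At $v\in S$, the limit of \eqref{eq:G} reads $b_v-E=\sum a_f^2m_f(E)$,
where $f$ runs over the edges from $v$ to $S$. Summing the last
identity in \eqref{eq:omega} over $S$, we obtain
\begin{equation}\label{eq:count}
  \Omega=|S|+i\eta\sum_{v\in S}G_v
  -\sum\bigl(a_e^2m_e(E)G_{o(e)}+a_e^2m_{\bar e}(E)G_{t(e)}
  +2\omega_e\bigr),
\end{equation}
where the last sum is over the undirected edges inside $S$. For such an
edge $a_e^2m_e(E)m_{\bar e}(E)=1$. With $x=m_e/m_e(E)$ and
$y=m_{\bar e}/m_{\bar e}(E)$, its term equals
\[
  \frac{x+y-2xy}{1-xy}=1-\frac{(1-x)(1-y)}{1-xy}.
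\]
This tends to $1$, by \eqref{eq:c} and because
$|1-xy|=|m_e/G_{t(e)}|\asymp1/R$. Also
$i\eta G_v\to-\mu_v(\{E\})\le0$. Thus \eqref{eq:count} shows that $|Z|$
is at most the number of vertices of $S$ minus the number of edges
inside $S$. Since $\beta\ge2$, we have $S\ne\cV$ and $Z\ne\emptyset$.
Moreover, at least $|Z|$ components of $S$ are trees.

Let $C$ be one of these trees. It is a component of $\Gamma-Z$. On a
lift of $C$, the resolvent of $H$ is the matrix $(H_C-z-\Sigma)^{-1}$.
Here $\Sigma$ is diagonal, and its entries are sums of $a_f^2m_f$ over
edges from $C$ to $Z$, so $\Sigma\to0$. As this resolvent is unbounded,
$E\in\sigma(H_C)$. Therefore $n_E(Z)\ge|Z|$.
\end{proof}

\subsection{The equations do not decouple}
\label{sec:poles}

Assume that all $G_v(E)$ are finite. Call a directed edge $p$ a
\emph{pole} if $m_p(E)=\infty$. By \eqref{eq:cut} and
Lemma~\ref{lem:pick},
\begin{equation}\label{eq:zero}
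  m_e(E)=0\quad\text{whenever a pole follows }e .
\end{equation}
Thus a pole never follows a pole, and in particular it is not a loop.
At most one pole leaves each vertex. Indeed, if $p$ and $p'$ were two
such poles, then $m_{\bar p}(E)=0$, and \eqref{eq:G} would give
$G_{t(p)}(E)=\infty$.

Write $e\to f$ if $f$ follows $e$ and no other edge following $e$ is a
pole. These arrows make $\cD$ the vertex set of a directed graph. At
least one arrow starts at each $e$, and $e\to f$ is equivalent to
$\bar f\to\bar e$.

\begin{lemma}\label{lem:connected}
If $E$ is not exceptional, this directed graph is strongly connected.
\end{lemma}

\begin{proof}
Choose a strong component $K$ which no arrow leaves. Every element of
$K$ has a predecessor in $K$. The set $\bar K$ of reversed edges is
also a strong component.

Suppose first that $K=\bar K$, and let $f\in K$ leave $v$. If a pole
$p\ne f$ leaves $v$, then $\bar f\to p$ and we replace $f$ by $p$. Now
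$\bar f\to g$ for every other edge $g$ leaving $v$. So all edges at $v$
belong to $K$, and $K=\cD$ because $\Gamma$ is connected.

Suppose now that $K\cap\bar K=\emptyset$. Let $U=\{t(e):e\in K\}$, and
let $Z$ consist of those $v\in U$ from which a pole $p_v\in K$ leaves.
If $e\in K$ ends at $v\in U\setminus Z$, no pole follows $e$. Hence all
edges leaving $v$, except $\bar e$, lie in $K$, and $e$ is the only
edge of $K$ ending at $v$. It follows that $U\setminus Z$ is a union of
components of $\Gamma-Z$, and that $K$ orients every edge meeting
$U\setminus Z$. If $Z$ were empty we would get $|\cE|=|\cV|$. So
$Z\ne\emptyset$.

For $v\in Z$, the pole $p_v$ is the only edge of $K$ leaving $v$, since
the only possible predecessor of any other is $\bar p_v\notin K$. If
$f\in K$ ends at $v'\in Z$, then $p_{v'}\ne\bar f$, and so $m_f(E)=0$
by \eqref{eq:zero}. In particular $p_v$ ends in a component $C$ of
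$U\setminus Z$. Count the edges of $K$ that end in $C$. We find that
$|C|$ is the number of edges inside $C$ plus the number of poles
$p_{v'}$ that enter $C$. As $C$ is connected, it is a tree and $p_v$ is
the only such pole.

All edges from $C$ to $Z$, other than $\bar p_v$, lie in $K$ and
satisfy $m_f(E)=0$. Therefore $m_{p_v}$ is a diagonal entry of a matrix
$(H_C-z-o(1))^{-1}$. It is unbounded, so $E\in\sigma(H_C)$. Different
$v\in Z$ give different trees. Thus $n_E(Z)\ge|Z|$, contrary to the
assumption.
\end{proof}

\begin{remark}\label{rem:nb}
Applied to the relation $f\succ e$, with $Z$ empty, this argument gives
the well-known fact that the relation is strongly connected.
\end{remark}

\subsection{Solutions in the upper half-plane are non-degenerate}

\begin{lemma}\label{lem:bulk}
Suppose that $E$ is not exceptional, and let $m\in\Cp^{\cD}$ be any
solution of \eqref{eq:cut} with $z=E$. Then the linearized system
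\begin{equation}\label{eq:lin}
  \dot m_e=m_e^2\sum_{f\succ e}a_f^2\dot m_f,\qquad e\in\cD,
\end{equation}
has only the zero solution.
\end{lemma}

\begin{proof}
Suppose that $\dot m\ne0$, and normalize it by
$\max_e|\dot m_e|/\im m_e=1$. Compare \eqref{eq:lin} with
$\im m_e=|m_e|^2\sum_{f\succ e}a_f^2\im m_f$. If the maximum is
attained at $e$, it is attained at every $f\succ e$, and these
$\dot m_f$ have the same argument. By Remark~\ref{rem:nb}, this holds
for all $e$.

Call a vertex of degree at least three a \emph{branch vertex}. Any two
edges leaving a branch vertex $v$ follow a common edge. Hence
$\dot m_f=\zeta_v\im m_f$ whenever $o(f)=v$, with $|\zeta_v|=1$.

For every $f$ put $X_f=a_f^2m_f$ and $Y_f=1/m_{\bar f}$, and denote
their variations by dots. By \eqref{eq:cut}, the difference
$W_v=Y_f-X_f$ depends only on $v=o(f)$, and it equals
$b_v-E-\sum_{o(g)=v}X_g$. The line through $X_f$ and $Y_f$ meets the
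real axis at the single point
\[
  \xi_f=X_f-W_v\frac{\im X_f}{\im W_v}
  =Y_f-W_v\frac{\im Y_f}{\im W_v}.
\]
At a branch vertex, $\dot X_f=\zeta_v\im X_f$ and
$\dot Y_f=\zeta_v\im Y_f$. With $\lambda_v=\zeta_v(\im W_v)/W_v\ne0$,
we get
\begin{equation}\label{eq:xi}
  \dot X_f=\lambda_v(X_f-\xi_f),\qquad
  \dot Y_f=\lambda_v(Y_f-\xi_f),\qquad
  \sum_{o(f)=v}\xi_f=b_v-E .
\end{equation}

Call $s\in\R\cup\{\infty\}$ \emph{balanced} for $f$ if the ratio of the
variations of $X_f$ and $Y_f$ is negative in a real M\"obius coordinate
that sends $s$ to infinity. Let $f$ leave a branch vertex. Then
$\infty$ is balanced. For finite $s$ the ratio is multiplied by
$((Y_f-s)/(X_f-s))^2$, which is positive only for $s=\xi_f$. So the
balanced points are exactly $\infty$ and $\xi_f$.

The graph is a union of \emph{chains}, that is, paths between branch
vertices whose inner vertices have degree two. Consider a chain from
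$u$ to $v$, and let $f$ and $g$ be its edges leaving $u$ and $v$. To a
solution of $H\psi=E\psi$ along the chain attach the slopes
$s_h=-a_h\psi(t(h))/\psi(o(h))$. Reversing an edge acts on slopes by
$s\mapsto a_h^2/s$, and passing through an inner vertex $x$ acts by
$s\mapsto b_x-E-s$. Hence $s_g=T(s_f)$ for a real M\"obius map $T$.

By \eqref{eq:cut}, each of these elementary maps exchanges the roles of
$X$ and $Y$. Thus $T(X_f)=Y_g$ and $T(Y_f)=X_g$, and by \eqref{eq:lin}
the variations are transported accordingly. So $T$ maps balanced points
to balanced points. In view of \eqref{eq:xi}, there is a real $A\ne0$
such that either
\[
  T(s)=\xi_g+A(s-\xi_f),\ \ \lambda_v=\lambda_u,
  \qquad\text{or}\qquad
  T(s)=\xi_g+\frac A{s-\xi_f},\ \ \lambda_v=-\lambda_u .
\]
Therefore $\lambda_v=\pm\lambda$ for a fixed $\lambda$. The sign splits
the branch vertices into classes $Z_+$ and $Z_-$. The first alternative
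holds exactly for the chains with both ends in one class. Let $c_\pm$
be the number of chains with both ends in $Z_\pm$.

We now count the tree components of $\Gamma-Z_+$. On a chain with both
ends in $Z_+$ we have $T(\infty)=\infty$, so a nonzero solution
vanishes at both ends. The inner vertices of this chain form a tree
component with eigenvalue $E$.

In the components that meet $Z_-$, the number of vertices minus the
number of edges is $|Z_-|-c_-$ in total. At least that many of them are
trees. On such a tree we can build a function $\psi$ which is nonzero
at the branch vertices and has slopes $\xi_f$ there, because
$T(\xi_f)=\xi_g$ on the chains between them. It solves the eigenvalue
equation at the branch vertices by \eqref{eq:xi}. It vanishes where a
chain reaches $Z_+$, because $T(\xi_f)=\infty$ on such a chain. So $E$
is an eigenvalue of this tree as well.

We have shown that $n_E(Z_+)\ge c_++|Z_-|-c_-$, and the same holds with
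the signs exchanged. Adding the two inequalities gives
$n_E(Z_+)+n_E(Z_-)\ge|Z_+|+|Z_-|>0$. Hence $n_E(Z)\ge|Z|$ for one of
the nonempty classes $Z$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

By Lemma~\ref{lem:finite}, all $G_v(E)$ are finite. If $m_f(E)\in\Cp$
and $e\to f$, then no pole follows $e$, and $m_e(E)\in\Cp$ by
\eqref{eq:cut}. By Lemma~\ref{lem:connected}, either all $m_e(E)$ lie
in $\Cp$ or all lie in $\R\cup\{\infty\}$.

In the first case Lemma~\ref{lem:bulk} and the implicit function
theorem continue $m$ analytically across $E$. By \eqref{eq:G}, each
$G_v$ is analytic at $E$ and $\im G_v(E)>0$. This is the bulk. The rest
of the section deals with the second case.

\subsection{Local coordinates}
\label{sec:coord}

Put $w=z-E$. Let $x_e=-1/m_e$ if $e$ is a pole, and $x_e=m_e-m_e(E)$
otherwise. These changes of variable preserve $\Cp$. The cut equations
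become
\begin{equation}\label{eq:Phi}
  x=\Phi(x,w)=Bx+cw+O(|x|^2+|w|^2),
\end{equation}
where $\Phi$ maps $\Cp^{\cD}\times\Cp$ to $\Cp^{\cD}$. It is analytic
at the origin, with real coefficients, as the following two cases show.
\begin{itemize}
\item If no pole follows $e$, then $1/m_e$ is an affine function of
$(x,w)$. We get $B_{ef}=c_ea_f^2$ for $f\succ e$. Here $c_e=1$ if $e$
is a pole, and $c_e=m_e(E)^2>0$ if it is not.
\item If a pole $p$ follows $e$, then $\Phi_e=x_p/(a_p^2+x_pA(x,w))$
with $A$ affine. We get $B_{ep}=a_p^{-2}$ and $c_e=0$.
\end{itemize}
All other entries of $B$ vanish. Thus $B\ge0$, and $B_{ef}>0$ exactly
when $e\to f$. Also $c\ge0$. Since a pole never follows a pole,
\begin{equation}\label{eq:cpos}
  \text{for every $e$, either $c_e>0$, or $e\to f$ for some $f$ with
  $c_f>0$.}
\end{equation}
The same computation, applied to \eqref{eq:G}, shows that $G_v$ is a
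real analytic function of $(x,w)$ near the origin. Its gradient in $x$
is nonnegative and nonzero there.

Let $r$ be the spectral radius of $B$. If $r<1$, the implicit function
theorem makes every $G_v$ analytic and real on an interval around $E$.
This is impossible for $E\in\sigma(H)$. Hence
\begin{equation}\label{eq:r}
  r\ge1 .
\end{equation}
Up to this point, the subsection has used only that $E\in\sigma(H)$,
that all $G_v(E)$ are finite, and that all $m_e(E)$ lie in
$\R\cup\{\infty\}$.

By Lemma~\ref{lem:connected}, $B$ is irreducible. Let $\ell$ be a
positive left eigenvector for $r$. The imaginary part of
\eqref{eq:Phi} at $w=i\eta$ is
$\im x=(B+o(1))\im x+(c+o(1))\eta$. Therefore
\[
  (1-r+o(1))\,\ell\cdot\im x=(\ell\cdot c+o(1))\,\eta>0 ,
\]
and we conclude that $r=1$.

\subsection{Reduction to a single cut}
\label{sec:reduction}

Fix $e_0\in\cD$ and regard $\theta=x_{e_0}$ as a free boundary
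condition. Let $B'$ be $B$ without the row and column of $e_0$. Its
spectral radius is less than one. The equations \eqref{eq:Phi} with
$e\ne e_0$ therefore have a unique small solution $\chi(\theta,w)$,
which is real analytic. The remaining equation is
\[
  \theta=\varphi(\theta,w):=\Phi_{e_0}(\theta,\chi(\theta,w),w).
\]
At the origin, $(1,\partial_\theta\chi)$ is the positive right
eigenvector of $B$. Hence $\partial_\theta\varphi=1$, and
multiplication of the linearized equations by $\ell$ gives
$\partial_w\varphi=\ell\cdot c/\ell_{e_0}>0$. The remaining equation
can thus be solved for $w$:
\begin{equation}\label{eq:P}
  w=P(\theta),\qquad P\text{ real analytic},\qquad P(0)=P'(0)=0 .
\end{equation}

For small $\theta,w\in\Cp$, all components of $\chi(\theta,w)$ lie in
$\Cp$. Indeed, $\chi$ is the limit of the iterates, started at zero, of
a local contraction that preserves the closed upper half-plane in each
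coordinate. So $\im\chi_e\ge0$. The inequality is strict because
$\chi_e$ is holomorphic and not constant. The same conclusion holds for
$w=0$, since $\chi$ is real analytic and $\partial_\theta\chi_e>0$.

\subsection{The order of the zero}

If $P\equiv0$, then $(\theta,\chi(\theta,0))$ is a curve of solutions
in $\Cp^{\cD}$ at the real energy $E$. Its derivative contradicts
Lemma~\ref{lem:bulk}. So $P$ has a zero of finite order $k\ge2$. Write
$P(\theta)=A\tau^k$, where $A\ne0$ is real and
$\tau=\theta+O(\theta^2)$ is a real analytic coordinate. Near zero,
$\tau\in\Cp$ if and only if $\theta\in\Cp$.

For small $\eta>0$, every root $\tau\in\Cp$ of $A\tau^k=i\eta$ gives a
solution of \eqref{eq:cut} in $\Cp^{\cD}$, and different roots give
different solutions. By Lemma~\ref{lem:unique} there is at most one
such root. The $k$ roots are equally spaced on a circle and none is
real. At least two lie in $\Cp$ if $k\ge4$, or if $k=3$ and $A>0$.
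Therefore
\[
  k=2,\qquad\text{or}\qquad k=3\ \text{ and }\ A<0 .
\]

Along the curve \eqref{eq:P} we have $G_v=g_v(\tau)$ with $g_v$ real
analytic. Moreover $g_v'(0)>0$, because the vector
$(1,\partial_\theta\chi)$ is positive. So $G_v$ is bounded near $E$,
and $\mu_v$ is absolutely continuous there with
\[
  \rho_v(E+s)=\pi^{-1}\im g_v(\tau).
\]
Here $\tau$ is the boundary value at $w=s$ of the root of $A\tau^k=w$
in $\Cp$.

If $k=2$, then $\tau$ is real for $s/A>0$ and equals $i|s/A|^{1/2}$ for
$s/A<0$. This is an edge. If $k=3$, then $|\tau|=|s/A|^{1/3}$ and
$\arg\tau$ is $\pi/3$ or $2\pi/3$. This is a cusp. \qed

\begin{remark}
The reduction to one equation in the direction of a Perron eigenvector
parallels \cite{AEK}, where the cubic term is controlled by a spectral
gap of a symmetric operator. Here it is controlled by uniqueness. The
threshold between the orders three and four is the one familiar from
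the boundary Schwarz lemma of Burns and Krantz \cite{BK}.
\end{remark}

\section{Other scenarios}
\label{sec:other}

\subsection{Generic coefficients}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
At a real energy, the cut equations depend only on
$q=(a,b-E)\in\R^N$, where $N=|\cE|+|\cV|$. Let $\mathcal C$ be the set
of pairs $(q,m(E))$ for which $E$ is a cusp and is not exceptional.
Near a point of $\mathcal C$, carry out the reduction of
Section~\ref{sec:reduction} with $q$ as the parameter, and put
$h(\theta,q)=\varphi(\theta,q)-\theta$. The order of a fixed point does
not depend on the coordinate. So nearby points of $\mathcal C$ satisfy
\begin{equation}\label{eq:cusp}
  h=\partial_\theta h=\partial_\theta^2h=0 .
\end{equation}

We claim that the differentials of these three functions are
independent at the chosen point. There $dh\ne0$ and
$\partial_\theta^3h\ne0$, while the first two differentials vanish in
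the direction of $\theta$. It suffices to find a curve of real
solutions along which $\partial_\theta h$ has a nonzero derivative. We
have $-\partial_\theta h=\det(1-B)/\det(1-B')$, where $B$ is now the
Jacobian at the moving solution, and the eigenvalue $r=1$ is simple.
So it suffices to find a curve along which $r$ has a nonzero
derivative.

Suppose that a pole leaves a vertex $u$, and let $f$ be another edge
leaving $u$. Then $m_f(E)$ is finite and $m_{\bar f}(E)=0$. Multiply
$a_f^2$ by $s$, and adjust $b_u$ to keep $b_u-a_f^2m_f(E)$ fixed. The
point $m(E)$ remains a solution. The columns $f$ and $\bar f$ of $B$
are multiplied by $s$, and the others do not change. Both Perron
eigenvectors are positive, so $dr/ds>0$.

Suppose that there are no poles. Then all $m_e(E)$ and $G_v(E)$ are
finite and nonzero. Keep the numbers $G_v$ fixed, and vary
$\omega=\omega_e$ on one edge $e$ from $u$ to $v$. Set
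\[
  m_e=\frac{G_v}{1-\omega},\qquad m_{\bar e}=\frac{G_u}{1-\omega},
  \qquad a_e^2=\frac{\omega(\omega-1)}{G_uG_v},
\]
and define $b$ by the first identity in \eqref{eq:G}. The second
identity persists, and so \eqref{eq:cut} holds. The matrix $B$ is
diagonally similar to the matrix with entries $a_g^2m_g^2$ at the
positions $(g,f)$ with $f\succ g$. Only its rows $e$ and $\bar e$
change, and both are proportional to $\omega/(\omega-1)$. Hence
$dr/d\omega\ne0$, and the claim is proved.

Thus \eqref{eq:cusp} defines locally a manifold of dimension $N-2$.
Countably many of these neighborhoods cover $\mathcal C$. Restoring the
parameter $E$, we see that the coefficients $(a,b)$ in question lie in
countably many smooth images of manifolds of dimension $N-1$. They form
a null set.

Under the additional hypothesis, an exceptional energy requires
$|Z|\ge2$. It is then a common eigenvalue of two disjoint induced
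subtrees. If a constant is added to $b$ on one of them, they have a
common eigenvalue for only finitely many values of the constant. By
Fubini's theorem these coefficients also form a null set. The last
assertion follows from Theorems \ref{thm:main} and
\ref{thm:algebraic}.
\end{proof}

\subsection{Exceptional energies}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Theorem~\ref{thm:algebraic}, the mass
$\nu([E-\varepsilon,E+\varepsilon])$ is comparable to a power of
$\varepsilon$. If the assertion fails, this mass is
$o(\varepsilon^{3/2})$, and the Poisson formula gives
$\im G_v=o(\eta^{1/2})$ for every $v$. By Lemma~\ref{lem:pick},
$G_v(E)$ is real and finite, and $G_v-G_v(E)=o(\eta^{1/2})$.

Let $e$ go from $u$ to $v$. If $G_u(E)\ne0$, then
$a_e^2\im m_e\le\im(-1/G_u)=o(\eta^{1/2})$. If $G_v(E)\ne0$, then
$\im(-1/m_e)\le\im(-1/G_v)=o(\eta^{1/2})$. If both values are zero,then $\omega_e(\omega_e-1)\to0$, so $\omega_e$ tends to $0$ or $1$. In
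the first case $m_e=G_v/(1-\omega_e)=o(\eta^{1/2})$. In the second,
$1/m_e=-a_e^2G_u/\omega_e=o(\eta^{1/2})$.

In all cases Lemma~\ref{lem:pick} shows that
$m_e(E)\in\R\cup\{\infty\}$ and that $x_e=o(\eta^{1/2})$, in the
coordinates of Section~\ref{sec:coord}. Thus
\eqref{eq:Phi}--\eqref{eq:r} apply, although $B$ may be reducible. Let
$\ell\ge0$ be a left eigenvector of $B$ for $r\ge1$. If $\ell_e>0$ and
$e\to f$, then $\ell_f>0$. So $\ell\cdot c>0$ by \eqref{eq:cpos}. The
remainder in \eqref{eq:Phi} is $o(\eta)$, and hence
\[
  0\ge(1-r)\,\ell\cdot\im x=(\ell\cdot c+o(1))\,\eta ,
\]
which is a contradiction.
\end{proof}

\subsection{Examples}
\label{sec:examples}

We begin with a cusp. Take two vertices, each carrying a loop with
coefficient $1$, and join them by an edge with $a^2=27/50$. Let
$b_1=-b_2=8/5$. The cover is the $3$-regular tree. There are no induced
subtrees, and hence no exceptional energies.

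Let $\alpha_j$ be the value of $m$ on the loop at the vertex $j$, and
let $\gamma_j$ be its value on the joining edge directed towards $j$.
At $z=0$ the cut equations are
\[
  1/\alpha_j=b_j-\alpha_j-a^2\gamma_{3-j},\qquad
  1/\gamma_j=b_j-2\alpha_j .
\]
They have the real solution $\alpha_1=-\alpha_2=1/2$,
$\gamma_1=-\gamma_2=5/3$. Its matrix $B$ fixes the vector equal to $1$
on the loops and to $50/9$ on the joining edge, so $r=1$.

The reduction of Section~\ref{sec:reduction} applies to this solution,
and $P\not\equiv0$ by Lemma~\ref{lem:bulk}. It yields solutions in
$\Cp^{\cD}$ for $z=i\eta$ that converge to the given one. By
Lemma~\ref{lem:unique}, the given solution is $m(0)$, and $0$ is an
edge or a cusp. Exchanging the two vertices and changing signs on every
second vertex of $\cT$ turns $H$ into $-H$. So $\nu$ is even, and $0$
is a cusp.

The next family is modeled on the block triangular random matrices of
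Kr\"uger and Renfrew \cite{KR}. Take vertices $u_j,v_j$ with
$1\le j\le L$. Join $u_j$ to $v_j$ by three parallel edges, and join
$v_j$ to $u_{j+1}$ by a single edge for $j<L$. Let $a\equiv1$ and
$b\equiv0$. The set $Z=\{v_1,\dots,v_L\}$ shows that $0$ is
exceptional. We claim that
\begin{equation}\label{eq:chain}
  \nu([-\varepsilon,\varepsilon])\asymp\varepsilon^{2/(L+1)} .
\end{equation}

At $z=i\eta$, write $ip_j$ and $iq_j$ for the values of $m$ on the
parallel edges directed towards $u_j$ and $v_j$. After the single edges
are eliminated, the cut equations read
\[
  \frac1{p_j}=\eta+2q_j+\frac1{\eta+3p_{j-1}},\qquad
  \frac1{q_j}=\eta+2p_j+\frac1{\eta+3q_{j+1}} .
\]
The last terms are absent for $j=1$ and $j=L$, respectively. Substitute
$\eta=\delta^{L+1}$, $p_j=\delta^{2j-L-1}P_j$ and
$q_j=\delta^{L+1-2j}Q_j$. The equations become
\[
  1-2P_jQ_j=\delta^2S_j,\qquad S_j=T_j .
\]
Here $S_1=P_1$ and $T_L=Q_L$. For the other indices,
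$S_j=P_j/(3P_{j-1})+O(\delta^2)$ and
$T_j=Q_j/(3Q_{j+1})+O(\delta^2)$, with smooth remainders. At $\delta=0$
this system is
\[
  2P_jQ_j=1,\qquad
  P_1=\frac{P_2}{3P_1}=\dots=\frac{P_L}{3P_{L-1}}=\frac1{2P_L}.
\]
It is linear and invertible in the logarithms of the unknowns. The
implicit function theorem gives a positive solution for small $\delta$,
which is the true one by Lemma~\ref{lem:unique}. By \eqref{eq:G},
$\im G_{u_1}\asymp\delta^{1-L}$, and all other Green's functions are
$O(\delta^{1-L})$. Hence
$\sum_v\im G_v(i\eta)\asymp\eta^{2/(L+1)-1}$, which gives
\eqref{eq:chain}.

Finally, add the potential $+1$ at the $u_j$ and $-1$ at the $v_j$. It
anticommutes with $H$, so the new operator has square $H^2+1$. Its
density of states is even, by the symmetry
$u_j\leftrightarrow v_{L+1-j}$. Thus $(-1,1)$ is a gap, and the
interval $[1,1+\varepsilon]$ has mass comparable to
$\varepsilon^{1/(L+1)}$.

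\section{Discussion}

Outside a finite and explicit set of energies, periodic operators on
trees have the same two singularities as mean field random matrices.
For instance, the ends of the spectrum lie strictly outside the
spectrum of every finite subtree, by the Perron--Frobenius theorem.
They are never exceptional, and Theorem~\ref{thm:main} recovers the
square root law there.

The condition $\beta\ge2$ is essential. On $\mathbb{Z}$ the density
blows up at the band edges, while for $\beta\ge2$ it is bounded near
every energy that is not exceptional. Theorem~\ref{thm:lower} also
separates trees from the lattices $\mathbb{Z}^d$, on which the free
density of states vanishes to the order $d/2-1$ at the edges.

We have not found the complete list of exponents at the exceptional
energies. The mass exponent of $\nu$ at any point of the spectrum is
rational and at most $3/2$, and the examples realize $1/(L+1)$ and
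$2/(L+1)$ for every $L\ge1$. It would be interesting to know which
other rational numbers occur.

\appendix

\section{Standard facts about the Green's functions}

\begin{theorem}[Avni, Breuer and Simon \cite{ABS}]\label{thm:algebraic}
The functions $m_e$ and $G_v$ are algebraic.
\end{theorem}

Consequently, near each $E\in\R$ they are given in $\Cp$ by convergent
Laurent series in a root of $z-E$, and they are analytic at all but
finitely many real points. Each $\mu_v$ consists of finitely many atoms
and a density which has one-sided Puiseux expansions at every point.

\begin{lemma}\label{lem:pick}
Let $h:\Cp\to\Cp$ be a nonconstant algebraic function. If $h(E)\in\R$,
then $\im h\asymp|h-h(E)|$. If $h(E)=\infty$, then $\im h\asymp|h|$. In
the second case, adding real constants or other maps from $\Cp$ to
$\Cp$ cannot lower the order of growth of $h$.
\end{lemma}

\begin{proof}
The leading term $Aw^s$ of $h-h(E)$, or of $h$ in the second case, has
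$s\ne0$. Its imaginary part is nonnegative on $\Cp$, and so it is
positive at $w=i$ by the open mapping theorem. The last assertion
follows by taking imaginary parts.
\end{proof}

The following lemma is well known; see \cite{KLW}. We include the short
proof.

\begin{lemma}\label{lem:unique}
For $z\in\Cp$, the system \eqref{eq:cut} has exactly one solution in
$\Cp^{\cD}$.
\end{lemma}

\begin{proof}
The half-tree Green's functions are a solution. Let $m$ and $m'$ be two
solutions, and let $\kappa$ be the maximum of
$|m_e-m_e'|/(\im m_e\,\im m_e')^{1/2}$. By \eqref{eq:cut},
\[
  |m_e-m_e'|\le|m_e||m_e'|\sum_{f\succ e}a_f^2|m_f-m_f'|,
  \qquad
  |m_e|^2\sum_{f\succ e}a_f^2\im m_f<\im m_e ,
\]
and the second inequality holds for $m'$ too. If $\kappa>0$, the
Cauchy--Schwarz inequality gives $\kappa<\kappa$.
\end{proof}

\end{document}
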